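\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fk}{\mathcal{F}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\CT}{CT}

\begin{document}
\title[The range of stability of the CL bases]{The range of stability of the Chari-Loktev bases\\ for local Weyl modules of $\mathfrak{sl}_n[t]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the limits of the Chari-Loktev basis vectors along the natural inclusions of local Weyl modules of $\mathfrak{sl}_n[t]$, and give an exact criterion for a vector and all its restrictions to have reached their limits. Raghavan, Ravinder and Viswanath conjectured that a vector reaches its limit no later than its weight space does. We disprove this for every $n\geq3$. We show that the delay is bounded in terms of $n$ alone, and find the optimal bound on it that is independent of $n$.
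\end{abstract}
\maketitle

\section{Introduction}
Let $\g=\mathfrak{sl}_n$, with highest root $\theta$ and current algebra $\g[t]$. Chari and Pressley \cite{CP} attached to each dominant integral weight $\lambda$ a finite-dimensional $\g[t]$-module $W(\lambda)$, the local Weyl module. Chari and Loktev \cite{CL}, extending the case $n=2$ of \cite{CP}, gave it a monomial basis, which we call the CL basis. They also realized it as a Demazure module in a level one representation $L$ of $\widehat\g$. This yields inclusions
\[W(\lambda)\subset W(\lambda+\theta)\subset W(\lambda+2\theta)\subset\cdots\subset L.\]
In \cite{RRV2} the CL basis is indexed by partition overlaid patterns (POPs), and each POP $\xi$ for $W(\lambda)$ is assigned a POP $\xi_k$ for $W(\lambda+k\theta)$. The basis vectors $v_{\xi_0},v_{\xi_1},\dots$ lie in a single weight space of $L$. (See \cite{BRV} for another model of these index sets.)

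For $n=2$, Raghavan, Ravinder and Viswanath \cite{RRV1} proved that this sequence is eventually constant. In their introduction they put forward two conjectures for general $n$:
\begin{itemize}
\item[(I)] the sequence $v_{\xi_k}$ is eventually constant;
\item[(II)] it is constant from the first $k$ for which $W(\lambda+k\theta)$ contains the whole weight space.
\end{itemize}
Ravinder \cite{R} proved (I) by giving a sufficient condition for constancy, recalled in \S\ref{ss:cl}. To our knowledge this is the best result so far. His condition is not necessary for $n\geq3$, and it does not decide (II).

In this paper we study the \emph{threshold} $k(\xi)$, the least $k$ from which the sequence is constant. Our main result (Theorem~\ref{t:main}) gives a formula for the limit. It also replaces Ravinder's condition by a weaker one, which is necessary and sufficient for the stability of $\xi$ and all its restrictions. Theorem~\ref{t:chain} turns this into a closed combinatorial bound for $k(\xi)$. The bound is exact for \emph{every} POP when $\lambda=a\varpi_1+b\varpi_{n-1}$. This covers all of $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$, and the modules $W(k\theta)$ that exhaust the basic representation in any rank. For other $\lambda$ it is exact under either of two genericity conditions.

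Theorem~\ref{t:space} settles (II). The conjecture is false for every $n\geq3$, in every positive depth $D$. The vectors of depth $D$ lag behind their weight space by at most $\min(D,c_n)$ steps, where $c_n$ depends only on $n$. The bound $D$ is attained once $n\geq D^2-D+3$. For $\lambda=a\varpi_1+b\varpi_{n-1}$ the lag is at most one step.

Two questions remain open. We have no closed formula for $k(\xi)$ that covers all POPs for all $\lambda$, and Example~\ref{x:tie} shows that the natural candidate can fail. Also, our value of $c_n$ is certainly not the best possible.

Our method is to write the CL vectors as symmetric functions by means of the Frenkel-Kac construction \cite{FK}. That the construction gives another route to the straightening rules for $n=2$ is noted in \cite{RRV1}. The passage from vertex operators to Schur functions is classical; see \cite{J} and \cite[I.5, Example 29]{M}.

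Notation is fixed in \S\ref{s:notation}, the results are stated in \S\ref{s:results}, and they are proved in \S\ref{s:proofs}. Four lemmas on the operators involved are proved in the appendix.

\section{Notation and Preliminaries}\label{s:notation}
\subsection{Symmetric functions}
We write $p_k,m_\alpha,s_\alpha$ as in \cite{M} and use plethystic notation. Thus $p_k[A\pm B]=p_k[A]\pm p_k[B]$, $p_k[u]=u^k$ for a variable $u$, and $\Omega[A]=\exp\sum_kp_k[A]/k$. Let $\Fk$ be the graded ring of complex symmetric functions in $n$ alphabets $X_1,\dots,X_n$. Let $\Fk_0$ be the subring generated by the $p_k[X_a-X_b]$. In an expression such as $F[X_a+A,X_b-A]$ only the alphabets that change are shown. The operator $r_i$ interchanges $X_i$ and $X_{i+1}$. The operator $\tau_d$ acts on symmetric functions of an auxiliary alphabet $A$ by deleting the $s_\alpha[A]$ with more than $d$ rows.

Let $\pi$ be a partition with $\ell$ non-zero parts, and let $c\in\{1,2\}$. Then $m_\pi[A-cu]$ has degree $|\pi|$ in $u$. Its leading coefficient is the constant
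\begin{equation}\label{e:mconst}
m_\pi[-c]=(-1)^\ell\,c(c+1)\cdots(c+\ell-1)\Big/\prod_{a\geq1}\#\{b:\pi_b=a\}!\ \neq\ 0 .
\end{equation}

By a \emph{sequence} we mean a finite weakly decreasing sequence of integers. Zeros count towards its length. We write $|\nu|$ for the sum of the entries, and $\nu\pm1$ for the result of adding $\pm1$ to each entry.

\subsection{Level one representations and Weyl modules}
Weights of $\g$ are represented by elements of $\Z^n$, with $\theta=\varepsilon_1-\varepsilon_n$. Put
\[U_{ab}(z)F=\Omega[z(X_a-X_b)]\,F[X_a-z^{-1},X_b+z^{-1}]\qquad(a\neq b).\]
By \cite{FK}, the space $\bigoplus_{\mu\in\Z^n}e^\mu\otimes\Fk$ is an integrable level one $\widehat\g$-module, in which
\begin{equation}\label{e:fk}
\sum_m(E_{ab}t^m)z^{-m-1}(e^\mu\otimes F)=\pm z^{\mu_a-\mu_b}\,e^{\mu+\varepsilon_a-\varepsilon_b}\otimes U_{ab}(z)F .
\end{equation}
The sign depends only on $a,b,\mu$.

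Fix a weakly decreasing $\lambda\in\Z^n$. The submodule $L=\bigoplus_{|\mu|=|\lambda|}e^\mu\otimes\Fk_0$ is irreducible. Let $L(\mu,D)$ be the part of degree $D$ in $e^\mu\otimes\Fk_0$. These are the weight spaces of $L$, and we call $D$ the \emph{depth}. The dimension of $L(\mu,D)$ is the number of $(n-1)$-tuples of partitions of total size $D$. By \cite{CL,FL}, $W(\lambda)$ is the $\g[t]$-submodule generated by $w_\lambda=e^\lambda\otimes1$.

For $i<j$ and a sequence $\nu$ of length $d$, define an operator on $\Fk$ by
\[V_{ij}(\nu)F=\frac1{d!}\CT_z\ m_\nu(z^{-1})\prod_{a\neq b}\Big(1-\frac{z_a}{z_b}\Big)\,\Omega[Z(X_j-X_i)]\,F[X_i+Z^{-1},X_j-Z^{-1}].\]
Here $Z^{\pm1}=z_1^{\pm1}+\dots+z_d^{\pm1}$ and $\CT$ is the constant term. The operator raises degrees by $|\nu|$, and is the identity if $d=0$.

Applying \eqref{e:fk} $d$ times with $(a,b)=(j,i)$ produces the factor $\prod_{a<b}(z_a-z_b)^2\prod_az_a^{\mu_j-\mu_i}$. Hence, with repeated factors always read as divided powers,
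\begin{equation}\label{e:modes}
\Big(\prod_{a=1}^dE_{ji}t^{\mu_i-\mu_j-d-\nu_a}\Big)(e^\mu\otimes F)=\pm e^{\mu+d(\varepsilon_j-\varepsilon_i)}\otimes V_{ij}(\nu)F .
\end{equation}
If $\nu$ is non-negative, the Cauchy identity and the orthogonality of Schur polynomials give
\begin{equation}\label{e:trunc}
V_{ij}(\nu)F=\tau_d\big(m_\nu[A]\,F[X_i+A,X_j-A]\big)\Big|_{A=X_j-X_i}.
\end{equation}

\subsection{Partition overlaid patterns}
A Gelfand-Tsetlin pattern bounded by $\lambda$ consists of rows $\lambda^j\in\Z^j$, $1\leq j\leq n$, with $\lambda^n=\lambda$ and
\[d_{ij}:=\lambda^j_i-\lambda^{j-1}_i\geq0,\qquad d'_{ij}:=\lambda^{j-1}_i-\lambda^j_{i+1}\geq0\qquad(1\leq i<j\leq n).\]
Its weight $\mu$ is given by $\mu_j=|\lambda^j|-|\lambda^{j-1}|$. A POP $\xi$ is such a pattern together with sequences $\pi_{ij}$ of length $d_{ij}$ with entries in $[0,d'_{ij}]$. Our index $j$ exceeds that of \cite{R,RRV2} by one.

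We call $(i,j)$ the \emph{cell} in row $i$ and column $j$. It is \emph{diagonal} if $j=i+1$, and we abbreviate $d_i=d_{i,i+1}$ and $\pi_i=\pi_{i,i+1}$. For $0\leq i<j$ put
\[e_{ij}=\sum_{i<p<j}d'_{pj},\qquad N_{ij}=\sum_{p\leq i}d_{pj}.\]
The definitions give
\begin{equation}\label{e:mu}
\mu_j=\lambda^j_{i+1}+N_{ij}-e_{ij}.
\end{equation}

Let $\nu_{ij}$ be obtained by adding $e_{ij}$ to each entry of $\pi_{ij}$. Its entries lie in $[e_{ij},e_{i-1,j}]$. So the concatenation of $\nu_{1j},\dots,\nu_{j-1,j}$ is a partition $\Pi_j$. Put
\[D_i=\sum_{i\leq p<j}|\nu_{pj}|,\qquad\sigma_i=\sum_{p\geq i}|\pi_p| .\]
The \emph{depth} of $\xi$ is $D=D_1$.

The \emph{shift} $\xi_k$ is obtained by adding $k$ to $\lambda^j_1$ and subtracting $k$ from $\lambda^j_j$, for all $j\geq2$, and appending $k$ zeros to each $\pi_i$. It is bounded by $\lambda+k\theta$. The weight, the $\Pi_j$ and the off-diagonal $\nu_{ij}$ are unchanged, while $d_i$ becomes $d_i+k$. The $i$-th \emph{restriction} of $\xi$ is the POP for $\mathfrak{sl}_{n-i+1}$ obtained by deleting the first $i-1$ entries of every $\lambda^j$. It retains the cells in rows $\geq i$, with the same sequences $\nu_{pj}$.

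\section{The main results}\label{s:results}
\subsection{The CL bases}\label{ss:cl}
Let $x_{ij}$ be the product of the $E_{ji}t^{d'_{ij}-a}$ over the entries $a$ of $\pi_{ij}$, and put
\[v_\xi=\pm(x_{12}x_{13}\cdots x_{1n})(x_{23}\cdots x_{2n})\cdots x_{n-1,n}\,w_\lambda .\]
These vectors form a basis of $W(\lambda)$ as $\xi$ runs over the POPs bounded by $\lambda$ (\cite{CL,RRV2}; for this order of the factors see \cite[(3.2)]{R}).

An \emph{array} $\mathcal A$ assigns a sequence $\nu_{ij}$ to each cell. With the factors in the same order as above, put
\[F(\mathcal A)=V_{12}(\nu_{12})V_{13}(\nu_{13})\cdots V_{n-1,n}(\nu_{n-1,n})\,1 .\]
The factor $x_{ij}$ acts on a vector whose weight has $i$-th coordinate $\lambda^j_i$ and $j$-th coordinate $\mu_j-N_{ij}=\lambda^j_{i+1}-e_{ij}$. By \eqref{e:modes}, we may therefore fix the sign of $v_\xi$ so that
\begin{equation}\label{e:vF}
v_\xi=e^\mu\otimes F(\xi)\in L(\mu,D),
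\end{equation}
where $F(\xi)$ is the polynomial of the array $(\nu_{ij})$ of $\xi$.

We call $\xi$ \emph{stable} if $v_{\xi_k}=v_\xi$ for all $k\geq0$. Thus $k(\xi)$ is the least $k$ for which $\xi_k$ is stable. By Lemma~\ref{l:tri}, the coefficient of $\prod_js_{\Pi_j}[X_j]$ in $F(\xi_k)$ is $1$ for all $k$. So two of the $v_{\xi_k}$ are proportional only if they are equal, and no other normalization could lower the threshold.

In this notation, Ravinder's theorem \cite{R} says that \emph{$\xi$ is stable if $d_i\geq D_i$ for all $i$}.

\subsection{The main theorem}
Put $F_n=1$, and for $i=n-1,\dots,1$ define
\begin{equation}\label{e:limit}
G_i=V_{i,i+2}(\nu_{i,i+2})\cdots V_{in}(\nu_{in})\,F_{i+1},\qquad F_i=m_{\pi_i}[X_{i+1}-X_i]\;r_iG_i .
\end{equation}
These polynomials are unchanged by shifts, and are non-zero by Lemma~\ref{l:inj}. For $j>i$ let
\[\phi_i(j)=\deg_uF_i[X_i+u,X_j-u],\qquad\phi_i=\phi_i(i+1).\]

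\begin{theorem}\label{t:main}
Let $\xi$ be any POP, and let $\kappa=\max(0,\phi_1-d_1,\dots,\phi_{n-1}-d_{n-1})$.
\begin{enumerate}
\item We have $v_{\xi_k}=e^\mu\otimes F_1$ for all $k\geq\kappa$.
\item The POP $\xi$ and all its restrictions are stable if and only if $d_i\geq\phi_i$ for all $i$.
\item If $\kappa=\phi_i-d_i$ for only one $i$, then $k(\xi)=\kappa$.
\end{enumerate}
\end{theorem}
Since $F_i$ is homogeneous of degree $D_i$, we have $\phi_i(j)\leq D_i$. So Ravinder's theorem follows from part (1). The hypothesis in (3) cannot be dropped.

\begin{example}\label{x:tie}
Let $n=4$, take the rows $(3,2,1,0)$, $(3,1,1)$, $(2,1)$, $(2)$, and let all overlays be zero. The only non-empty sequences are $\nu_{13}=(0)$ and $\nu_{24}=(1)$, so $F(\xi)=p_1[X_4-X_2]$. From \eqref{e:trunc} and \eqref{e:limit},
\[F_2=p_1[X_4-X_3],\qquad G_1=p_1[X_4-X_1],\qquad F_1=p_1[X_4-X_2].\]
Thus $\phi_1=\phi_2=1$ and $d_1=d_2=0$, so $\kappa=1$. Nevertheless $\xi$ is stable. Its second restriction is not.
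\end{example}

\subsection{A closed formula for the threshold}
Call a cell $(q,j)$ \emph{occupied} if $j\geq q+2$ and $d_{qj}>0$. Its \emph{value} is
\[\max\nu_{qj}+\sum_{q<p\leq j-2}d_{pj}-\sum_{q+2\leq l<j}d_{ql}.\]
A \emph{chain from $i$} is built as follows. Start in row $i$. As long as the current row $q$ has an occupied cell, choose one, say $(q,j)$, and move to row $j-1$. The value of the chain is the sum of the values of the chosen cells. Let $T_i$ be the largest value of a chain from $i$. Always choosing the leftmost occupied cell shows that $T_i\geq0$.

A chain $C$ \emph{modifies} the array as follows. For each cell $(q,j)$ of $C$, delete one largest entry of $\nu_{qj}$, replace $\nu_{ql}$ by $\nu_{ql}+1$ for $q+2\leq l<j$, and replace $\nu_{pj}$ by $\nu_{pj}-1$ for $q<p\leq j-2$.

\begin{theorem}\label{t:chain}
Put $b_i=\sigma_i+T_i$ and $\bar\kappa=\max(0,b_1-d_1,\dots,b_{n-1}-d_{n-1})$. For every POP we have $\phi_i\leq b_i$, and hence $k(\xi)\leq\bar\kappa$. Moreover, $k(\xi)=\bar\kappa$ in each of the following cases:
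\begin{itemize}
\item[(a)] $\lambda_2=\dots=\lambda_{n-1}$;
\item[(b)] no occupied cell has a zero entry, and no two occupied cells of one column have an entry in common;
\item[(c)] $\bar\kappa=b_i-d_i$ for only one $i$, only one chain from $i$ has value $T_i$, and the array modified by that chain is non-negative.
\end{itemize}
\end{theorem}
In case (a), interlacing forces $\lambda^j_p=\lambda_2$ for $2\leq p<j$. So all occupied cells lie in row $1$, and we obtain the following.

\begin{corollary}\label{c:explicit}
Let $\lambda_2=\dots=\lambda_{n-1}$. A POP bounded by $\lambda$ is stable if and only if $d_i\geq\sigma_i$ for all $i$, and
\[d_1\geq\sigma_1+\max\nu_{1j}-\sum_{3\leq l<j}d_{1l}\qquad\text{for all $j\geq3$ with $d_{1j}>0$}.\]
\end{corollary}
For comparison, Ravinder's condition in row $1$ reads $d_1\geq\sigma_1+\sum_{j\geq3}|\nu_{1j}|$. Already for $n=3$, the size of $\nu_{13}$ is thus replaced by its largest part.

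\subsection{Stability of a whole weight space}
For $\mu\in\Z^n$ with $|\mu|=|\lambda|$, define
\[\gamma=\gamma(\lambda,\mu)=\min_{\emptyset\neq J\subsetneq\{1,\dots,n\}}\Big(\lambda_1+\dots+\lambda_{|J|}-\sum_{j\in J}\mu_j\Big).\]
Replacing $\lambda$ by $\lambda+\theta$ increases $\gamma$ by one.

\begin{theorem}\label{t:space}
Let $D\geq1$ and $c_n=4n^69^{n^2}$. Consider the POPs bounded by $\lambda$, of weight $\mu$ and depth $D$.
\begin{enumerate}
\item We have $L(\mu,D)\subset W(\lambda)$ if and only if $\gamma\geq D$.
\item All these POPs are stable if $\gamma\geq D+\min(D,c_n)$.
\item If $\lambda_2=\dots=\lambda_{n-1}$, they are all stable as soon as $\gamma\geq D+1$.
\item For every $n\geq3$, one of them is unstable when $\lambda=D\theta$ and $\mu=0$, although then $\gamma=D$.
\item For every $n\geq D^2-D+3$, there are $\lambda,\mu$ with $\gamma=2D-1$ for which one of them is unstable.
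\end{enumerate}
\end{theorem}
Parts (1) and (4) refute conjecture (II), and show that (3) is sharp. Part (5) shows that $2D$ is the optimal bound in (2) that is independent of $n$.

\begin{example}
Let $n=3$, $\mu=0$ and $D=1$. Both $W(\theta)$ and $W(2\theta)$ contain the two-dimensional space $L(0,1)$. The CL vectors in it are
\[p_1[X_2-X_1],\ p_1[X_3-X_1]\quad\text{for }W(\theta),\qquad p_1[X_2-X_1],\ p_1[X_3-X_2]\quad\text{for }W(2\theta).\]
So no other choice of the maps $\xi\mapsto\xi_k$ can rescue (II).
\end{example}

\subsection{Passage to the direct limit}
The limits $e^\mu\otimes F_1$ form the basis of $L$ obtained in \cite{RRV1,R}, and \eqref{e:limit} describes it explicitly. For $n=2$ we have $F(\xi)=\tau_{d_1}(m_{\pi_1}[A])|_{A=X_2-X_1}$. So the stable basis of \cite{RRV1} consists of the monomial symmetric functions of $X_2-X_1$.

\section{Proofs of the main results}\label{s:proofs}
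\subsection{The key special case: one diagonal factor}
For a partition $\pi$ with at most $d$ parts, let $\pi^{[d]}$ be $\pi$ padded with zeros to length $d$.

\begin{lemma}\label{l:diag}
Suppose that $G[X_i-u,X_{i+1}+u]$ has degree at most $M\geq0$ in $u$, and let $G^\circ$ be its coefficient of $u^M$. Put $b=|\pi|+M$ and $F=m_\pi[X_{i+1}-X_i]\,r_iG$. Then $V_{i,i+1}(\pi^{[d]})G=F$ for all $d\geq b$. If $\pi$ has at most $b-1$ parts, then
\[F-V_{i,i+1}(\pi^{[b-1]})G=(-1)^bm_\pi[-1]\;V_{i,i+1}(1^b)\,G^\circ .\]
\end{lemma}
\begin{proof}
Write $\Phi[A]=m_\pi[A]\,G[X_i+A,X_{i+1}-A]=\sum_\alpha c_\alpha s_\alpha[A]$ with $c_\alpha\in\Fk$. At $A=X_{i+1}-X_i$ this equals $F$.

If $\alpha$ has $\ell$ rows, then $s_\alpha[A-u]$ has degree $\ell$ in $u$, with leading coefficient $(-1)^\ell s_{\alpha-1}[A]$. Hence $\deg_u\Phi[A-u]$ is the largest number of rows of an $\alpha$ with $c_\alpha\neq0$. By \eqref{e:mconst} this degree is at most $b$. The first assertion now follows from \eqref{e:trunc}.

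Comparing coefficients of $u^b$ gives
\[\sum_{\ell(\alpha)=b}c_\alpha s_{\alpha-1}[A]=(-1)^bm_\pi[-1]\,G^\circ[X_i+A,X_{i+1}-A].\]
Multiply by $m_{1^b}[A]$ and apply $\tau_b$. By Pieri's rule the left side becomes $\sum_{\ell(\alpha)=b}c_\alpha s_\alpha[A]=\Phi-\tau_{b-1}\Phi$. Setting $A=X_{i+1}-X_i$ gives the second assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
Let $R_i$ be the product of the operators in row $i$ of the array of $\xi_k$. Then
\[F(\xi_k)=R_1\cdots R_{n-1}1,\qquad R_iF_{i+1}=V_{i,i+1}(\pi_i^{[d_i+k]})\,G_i .\]
By \eqref{e:mconst}, $\phi_i=|\pi_i|+\deg_uG_i[X_i-u,X_{i+1}+u]$. Lemmas~\ref{l:diag} and~\ref{l:inj} therefore give
\begin{equation}\label{e:row}
R_iF_{i+1}=F_i\ \text{ if }d_i+k\geq\phi_i,\qquad R_iF_{i+1}\neq F_i\ \text{ if }d_i+k=\phi_i-1 .
\end{equation}
The first statement proves (1). Applied to the restrictions, it also proves the ``if'' part of (2).

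Suppose that $\kappa>0$. Take $k=\kappa-1$, and let $i$ be the largest index with $\phi_i-d_i=\kappa$. By \eqref{e:row}, $R_i\cdots R_{n-1}1\neq F_i$. This is the polynomial of the $k$-th shift of the $i$-th restriction, whose later shifts all have polynomial $F_i$. So that restriction is unstable, which completes (2).

If $i$ is the only such index, then $F_1=R_1\cdots R_{i-1}F_i$. Hence
\[F_1-F(\xi_k)=R_1\cdots R_{i-1}(F_i-R_i\cdots R_{n-1}1),\]
which is non-zero by Lemma~\ref{l:inj}. This proves (3).\qed

\subsection{Proof of Theorem~\ref{t:chain}}
\subsubsection{}
For a chain $C$ from $i$, let $G_i^C$ be defined like $G_i$, but from the array modified by $C$ and with all factors $m_{\pi_q}$ omitted.

\begin{lemma}\label{l:chain}
The polynomial $G_i[X_i-u,X_{i+1}+u]$ has degree at most $\sigma_{i+1}+T_i$ in $u$. The coefficient of this power of $u$ is a linear combination, with all coefficients non-zero, of the $G_i^C$ for the chains $C$ from $i$ of value $T_i$. Furthermore,
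\begin{align}
\phi_q(j)&\leq|\pi_q|+d_{qj}+\phi_{q+1}(j)\qquad(j\geq q+2),\label{e:reca}\\
\phi_q&\leq|\pi_q|+\max\Big(\sigma_{q+1}-\sum_{l\geq q+2}d_{ql},\ \max_{(q,j)\text{ occupied}}\Big(\max\nu_{qj}-\sum_{q+2\leq l<j}d_{ql}+\phi_{q+1}(j)\Big)\Big).\label{e:recb}
\end{align}
\end{lemma}
\begin{proof}
The order of the pole of $U_{ab}(w)F$ at $w=0$ is $\deg_uF[X_a-u,X_b+u]$, and the two leading coefficients agree. So we start from $U_{i,i+1}(w)G_i$ and move $U$ to the right through the factors of \eqref{e:limit}, until it acts on $1$ and gives $1+O(w)$.

On crossing $r_q$, the indices of $U$ are permuted. Its second index is therefore $q$ at the left of $F_q$, and $q+1$ while it crosses the off-diagonal factors of row $q$. So Lemma~\ref{l:comm} applies to those factors. On crossing $m_{\pi_q}[X_{q+1}-X_q]$, it changes that factor to $m_{\pi_q}[X_{q+1}-X_q-cw^{-1}]$ with $c\in\{1,2\}$. By \eqref{e:mconst} this has a pole of order $|\pi_q|$, with constant leading coefficient.

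Suppose that $U$ enters the off-diagonal part of row $q$ as $U_{q,q+1}$. By Lemma~\ref{l:comm} there are two kinds of terms.
\begin{itemize}
\item The operator crosses the whole row and contributes $w^{\sum_{l\geq q+2}d_{ql}}$. Its first index then remains $q$, and it commutes with all later $V$'s.
\item It removes an entry $a$ from an occupied cell $(q,j)$, after raising the cells to the left of it. This contributes $w^{-a+\sum_{q+2\leq l<j}d_{ql}}$, and $U$ becomes $U_{j,q+1}$. It then lowers each $\nu_{pj}$ with $q<p\leq j-2$, contributing $w^{-d_{pj}}$. On crossing $r_{j-1}$ it becomes $U_{j-1,j}$, and the process starts again in row $j-1$.
\end{itemize}
Following these rules through a single row gives \eqref{e:reca} and \eqref{e:recb}.

Following them to the end writes $U_{i,i+1}(w)G_i$ as a finite sum. A term in which only largest entries are removed, and the row crossed whole has no occupied cell, comes from a chain $C$. It is a non-zero multiple of $w^{-\sigma_{i+1}-\mathrm{value}(C)}(G_i^C+O(w))$. Every other term has a pole of order less than $\sigma_{i+1}+T_i$. Indeed, removing a smaller entry lowers the order, and crossing a row $q$ with an occupied cell contributes $-\sum_{l\geq q+2}d_{ql}<0\leq T_q$ to it.
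\end{proof}
In particular $\phi_i\leq b_i$, and so $k(\xi)\leq\bar\kappa$.

\subsubsection{}
Now let $\bar\kappa>0$, $k=\bar\kappa-1$ and $I=\{i:b_i-d_i=\bar\kappa\}$. We must show that $F_1\neq F(\xi_k)$. We have
\[F_1-F(\xi_k)=\sum_iR_1\cdots R_{i-1}(F_i-R_iF_{i+1}).\]
By Lemmas~\ref{l:diag} and~\ref{l:chain}, this is a linear combination, with all coefficients non-zero, of polynomials $F(\mathcal A_{i,C})$. Here $i\in I$, and $C$ is a chain from $i$ of value $T_i$. The off-diagonal part of $\mathcal A_{i,C}$ is that of $\xi$, modified by $C$. Its diagonal cells are those of $\xi_k$ in rows $<i$, the sequence $1^{b_i}$ in row $i$, and long sequences of zeros in rows $q>i$. (By Lemma~\ref{l:diag}, a long enough sequence of zeros acts as $r_q$ on any given polynomial.)

In case (c) there is only one term, and it is non-zero by Lemma~\ref{l:inj}.

In cases (a) and (b) all the arrays are non-negative. Let $\delta_j$ be the sum of column $j$ of $\mathcal A_{i,C}$, minus the sum of the off-diagonal entries in column $j$ of $\xi$. Then $\delta_{i+1}=b_i>0$. For each cell $(q,j)$ of $C$,
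\[\delta_j=-\max\nu_{qj}-\sum_{q<p\leq j-2}d_{pj},\qquad\delta_l=d_{ql}\quad(q+2\leq l<j).\]
All later $\delta$'s vanish. By Lemma~\ref{l:tri}, it suffices to find one term whose array is stacked and whose vector $(\delta_n,\dots,\delta_2)$ is lexicographically larger than those of all the other terms.

\emph{Case} (b). The hypothesis ensures that every $\mathcal A_{i,C}$ is stacked. So it is enough to recover $(i,C)$ from $\delta$. Start at the last $j$ with $\delta_j\neq0$. If $\delta_j>0$, then $j=i+1$. If $\delta_j<0$, then $C$ has a cell $(q,j)$. Its row is determined, because $\max\nu_{qj}+\sum_{q<p\leq j-2}d_{pj}$ strictly decreases along the occupied cells of column $j$. Now repeat the argument with column $q+1$.

\emph{Case} (a). Chains from $i\geq2$ are empty, and chains from $1$ have at most one cell.

Suppose first that $I=\{1\}$. All the arrays are then stacked. If $(1,j)$ and $(1,j')$ both have value $T_1$ and $j<j'$, then $\max\nu_{1j'}\geq d_{1j}>0$. So the smallest such $j$ gives the strictly largest $\delta$.

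Otherwise let $i=\max I\geq2$. We claim that $d'_{i,i+1}\geq1$. If not, then $\pi_i$ is zero, so $i<n-1$ and $b_i=b_{i+1}$. Also $d_i=d_{i+1}+d'_{i,i+2}\geq d_{i+1}$. Hence $i+1\in I$, a contradiction.

By the claim, the entries of $\nu_{1,i+1}$ are positive, so $\mathcal A_{i,\emptyset}$ is stacked. Its vector has $\delta_{i+1}>0$ and $\delta_j=0$ for $j>i+1$. For any other term, either $\delta_j=0$ for all $j\geq i+1$, or the last non-zero $\delta_j$ is negative. (If the cell $(1,j)$ of $C$ has $\max\nu_{1j}=0$, then no occupied cell precedes it, because its value $T_1$ is non-negative.) This completes the proof.\qed

\subsection{Proof of Theorem~\ref{t:space}}
\subsubsection{}\label{sss:abacus}
We use the correspondence of \cite{RRV2} between POPs and coloured partitions, in the following form. Given $\lambda^j$ and $\mu_j$, the choices of $\lambda^{j-1}$ and of the overlays in column $j$ correspond bijectively to the partitions $\Pi_j$ with
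\begin{equation}\label{e:fit}
\ell(\Pi_j)\leq\mu_j-\lambda^j_j,\qquad\max\Pi_j\leq\lambda^j_1-\mu_j .
\end{equation}
To see this, let $S_j=\{\mu_j+(\Pi_j)_a-a+1:a\geq1\}$. Condition \eqref{e:fit} says that $S_j$ contains all integers $\leq\lambda^j_j$ and none $>\lambda^j_1$. Then $d_{ij}$ is the number of elements of $S_j$ in $(\lambda^j_{i+1},\lambda^j_i]$. The sequence $\pi_{ij}$ records, for each of them, the number of smaller integers in this interval that are not in $S_j$.

Counting dimensions, we see that $L(\mu,D)\subset W(\lambda)$ if and only if every tuple $(\Pi_2,\dots,\Pi_n)$ of total size $D$ comes from a POP of weight $\mu$ bounded by $\lambda$.

Put $\gamma_j=\gamma(\lambda^j,(\mu_1,\dots,\mu_j))$ and $\eta_{qj}=\min(d_{qj},e_{qj})$. Note that $\eta_{qj}\leq|\nu_{qj}|$. Taking $J=\{j\}$ and $J=\{1,\dots,j-1\}$ shows that both right-hand sides in \eqref{e:fit} are at least $\gamma_j$. By \eqref{e:mu},
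\begin{equation}\label{e:two}
\sum_{q\leq p}\lambda^{j-1}_q=\sum_{q\leq p}\lambda^j_q-N_{pj}=\sum_{q\leq p+1}\lambda^j_q-\mu_j-e_{pj}.
\end{equation}
Also $\min(N_{pj},e_{pj})\leq\sum_{q\leq p}\eta_{qj}$. Comparing a subset $J$ for $\gamma_{j-1}$ with the subsets $J$ and $J\cup\{j\}$ for $\gamma_j$, we obtain
\begin{equation}\label{e:gap}
\gamma_{j-1}\geq\gamma_j-\sum_{q\leq j-2}\eta_{qj}\geq\gamma_j-|\Pi_j|\qquad(j\geq3).
\end{equation}

Suppose that $\gamma\geq D$, and let a tuple of total size $D$ be given. By \eqref{e:gap} we have $\gamma_j\geq|\Pi_j|$ at each stage $j=n,\dots,2$. So \eqref{e:fit} holds, and the tuple comes from a POP.

Conversely, suppose that $L(\mu,D)\subset W(\lambda)$. This property is invariant under permutations of $\mu$, so it suffices to consider $J=\{j,\dots,n\}$ with $j\geq2$. A POP with $\Pi_j=(D)$ has $\mu_j+D\leq\lambda^j_1$. Repeated use of \eqref{e:two} gives $\lambda^j_1+\mu_{j+1}+\dots+\mu_n\leq\lambda_1+\dots+\lambda_{|J|}$. Hence $\gamma\geq D$, and (1) is proved.

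\subsubsection{}
Put $H_p=\sum_{q\geq p,\;j\geq q+2}\eta_{qj}$ and $\chi_p=\min(1,D-D_p)$. Note that $H_p+\sigma_p\leq D_p$.

\begin{lemma}\label{l:suff}
Suppose that $\gamma\geq D$, that $\gamma\geq H_1+\phi_1$, and that
\[\gamma-D\geq H_p+\phi_p(j)-D_p+\chi_p\qquad(2\leq p<j\leq n).\]
Then $d_i\geq\phi_i$ for all $i$.
\end{lemma}
\begin{proof}
\emph{Step 1.} Let $p=1$ or $d'_{p,p+1}\geq1$. By \eqref{e:mu} and \eqref{e:gap},
\[d_p=\mu_{p+1}-\lambda^{p+1}_{p+1}-N_{p-1,p+1}\geq\gamma-H_p-\sum_{j>p}a_j,\]
where $a_{p+1}=N_{p-1,p+1}$ and $a_j=\sum_{q<p}\eta_{qj}$ for $j>p+1$. Each $a_j$ is at most $\sum_{q<p}|\nu_{qj}|$. For $j=p+1$ this holds because the entries concerned are at least $d'_{p,p+1}$. Thus
\begin{equation}\label{e:star}
d_p\geq\gamma-D+D_p-H_p\geq\max(\phi_p,\sigma_p).
\end{equation}

Suppose that $N=N_{p-1,j}$ and $e=e_{p-1,j}$ are both positive for some $j>p$. Then $\chi_p=1$, and $a_j+e\leq N+e\leq Ne+1\leq1+\sum_{q<p}|\nu_{qj}|$. Therefore
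\begin{equation}\label{e:starstar}
d_p-e_{p-1,j}\geq\gamma-D+D_p-H_p-\chi_p\geq\phi_p(j)\qquad\text{whenever }N_{p-1,j}\geq1 .
\end{equation}

\emph{Step 2.} Let $i\geq2$ and $d'_{i,i+1}=0$. Let $p>i$ be the least index with $d'_{p,p+1}\geq1$, or $p=n$ if there is none. Then $\lambda^i_i=\dots=\lambda^p_p=:\beta$, and $\pi_q$ is zero for $i\leq q<p$. For $i\leq q\leq p$ and $j>q$ put
\[y_q(j)=\lambda^j_q-e_{q-1,j}-\beta-\phi_q(j).\]
For $q<p$ we have $y_q(q+1)=d_q-\phi_q$. We now rewrite \eqref{e:reca} and \eqref{e:recb}, using \eqref{e:mu} and the bound $\max\nu_{qj}\leq d'_{qj}+e_{qj}$. For $q<p$ they give
\[y_q(j)\geq y_{q+1}(j)\quad(j\geq q+2),\qquad y_q(q+1)\geq\min\Big(\lambda_q-\beta-\sigma_p,\ \min_{(q,j)\text{ occupied}}y_{q+1}(j)\Big).\]

Here $\lambda_q-\beta\geq\sigma_p$. This is clear if $p=n$. Otherwise $\lambda_q-\beta\geq\lambda^{p+1}_p-\beta=d_p$, and \eqref{e:star} applies. Similarly $\lambda^j_p-\beta\geq d_p$ for $j>p$, so \eqref{e:starstar} gives $y_p(j)\geq0$ whenever $N_{p-1,j}\geq1$.

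By descending induction on $q<p$, it follows that $y_q(j)\geq0$ whenever $j=q+1$ or $N_{q-1,j}\geq1$. In particular $d_i-\phi_i=y_i(i+1)\geq0$.
\end{proof}

By Theorem~\ref{t:main}, parts (2) and (3) follow once the hypotheses of Lemma~\ref{l:suff} are checked. If $\gamma\geq2D$, they hold because $H_p\leq D_p$, $\phi_p(j)\leq D_p$ and $D_p+\chi_p\leq D$. If $\gamma\geq D+c_n$, they hold by Lemma~\ref{l:rank}.

Let $\lambda_2=\dots=\lambda_{n-1}$ and $\gamma\geq D+1$. Then $H_p=0$ for $p\geq2$. Each occupied cell satisfies $\max\nu_{1j}+\eta_{1j}\leq|\nu_{1j}|+1$. Hence $H_1+\phi_1\leq H_1+\sigma_1+T_1\leq D+1$, and the hypotheses hold again.

\subsubsection{}
For (4), take $\lambda=D\theta$, $\mu=0$, $\Pi_3=(D)$ and the other $\Pi_j$ empty. The corresponding POP has $\lambda^3=(D,0,-D)$, $\nu_{13}=(D)$ and $d_1=D-1$. It is unstable by Corollary~\ref{c:explicit}.

For (5), let $B=\{3,3+D,\dots,3+(D-1)D\}$. Put $\mu_j=0$ for $j\in B\cup\{2\}$, and $\mu_j=1$ otherwise. Take
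\[\lambda=(2D,\,1^{n-2-D},\,0^D,\,1-2D).\]
This is the dominant rearrangement of $\mu$ plus $(2D-1)\theta$, so $\gamma=2D-1\geq D$. By \S\ref{sss:abacus} there is a POP $\xi$ with $\Pi_j=(1)$ for $j\in B$ and all other $\Pi_j$ empty. For $j\geq3$, the set $S_j$ is $\Z_{\leq1}\setminus\{0\}$ if $j\in B$, and $\Z_{\leq1}$ otherwise.

Descending induction on $j$ shows that $\lambda^j_2,\dots,\lambda^j_{j-1}$ consist of $\max(0,j-2-D)$ ones followed by zeros, and that $\lambda^j_j=1-2D+\#\{l\in B:l>j\}$. So each column $j\geq3$ has exactly one occupied cell, in row $\max(1,j-1-D)$. Its sequence is $(1)$ if $j\in B$, and $(0)$ otherwise. All the $\pi_i$ are zero, $d_1=D-1$, and $d_i\geq D-1$ for $i\geq2$.

Successive cells of a chain are $D$ columns apart. The chain from $1$ that starts in column $3$ visits every column of $B$ and has value $D$. The other chains from $1$ avoid $B$ and have negative value. Chains from $i\geq2$ miss column $3$ and have value at most $D-1$. No occupied cell is lowered by a chain. Thus case (c) of Theorem~\ref{t:chain} applies, and $k(\xi)=1$.\qed

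\section*{Appendix}
We prove here the properties of the operators $V_{ij}$ that were used above.

\begin{lemma}\label{l:inj}
If $\nu$ is non-negative, then $V_{ij}(\nu)$ is injective.
\end{lemma}
\begin{proof}
Let $d$ be the length of $\nu$, and choose $\mu$ with $\mu_i-\mu_j=d$. By \eqref{e:modes} we must show that $x=\prod_aE_{ji}t^{-\nu_a}$ is injective on $e^\mu\otimes\Fk$.

The Sugawara operator $L_1$ \cite[Chapter 12]{K} preserves $e^\mu\otimes\Fk$, lowers the degree by one, and satisfies $[L_1,E_{ji}t^m]=-mE_{ji}t^{m+1}$. So $(\operatorname{ad}L_1)^{|\nu|}x$ is a non-zero multiple of $E_{ji}^d$, and the next power vanishes.

Suppose that $xv=0$ with $v\neq0$. Choose $a$ with $L_1^av\neq0$ and $L_1^{a+1}v=0$. Applying $L_1^{a+|\nu|}$ to $xv=0$ gives $E_{ji}^dL_1^av=0$. This is impossible, because in an integrable $\mathfrak{sl}_2$-module the $d$-th power of the lowering operator is injective in weight $d$.
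\end{proof}

For a non-negative array, let $\Pi_j$ again be the concatenation of $\nu_{1j},\dots,\nu_{j-1,j}$. Call the array \emph{stacked} if every $\Pi_j$ is weakly decreasing. Order the multidegrees $(\deg_{X_n},\dots,\deg_{X_1})$ lexicographically.

\begin{lemma}\label{l:tri}
For a non-negative array $\mathcal A$, no component of $F(\mathcal A)$ has multidegree above $(|\Pi_n|,\dots,|\Pi_2|,0)$. If $\mathcal A$ is stacked, then $\prod_js_{\Pi_j}[X_j]$ has coefficient $1$ in the Schur expansion of $F(\mathcal A)$.
\end{lemma}
\begin{proof}
Operators in cells $(q,l)$ and $(p,j)$ with $q<p<j<l$ involve disjoint alphabets, so they commute. Hence $F(\mathcal A)=C_2\cdots C_n1$, where $C_j=V_{1j}(\nu_{1j})\cdots V_{j-1,j}(\nu_{j-1,j})$.

The polynomial $C_n1$ is homogeneous of degree $|\Pi_n|$. So it equals $f[X_n]$ plus terms of lower degree in $X_n$, where $f$ is obtained by setting the other alphabets to zero. The operators $C_2,\dots,C_{n-1}$ do not involve $X_n$. By induction on $n$, it remains to show that $s_{\Pi_n}$ has coefficient $1$ in $f$ when $\Pi_n$ is weakly decreasing.

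We may set $X_p=0$ immediately after applying $V_{pn}(\nu_{pn})$. In $d=d_{pn}$ variables, $m_{\nu_{pn}}$ is $s_{\nu_{pn}}$ plus a combination of $s_\alpha$ lower in dominance order. The $d$ entries of each such $\alpha$ lie between $\min\nu_{pn}$ and $\max\nu_{pn}$. With $s_\alpha$ in place of $m_\nu$, the operator becomes
\[g\mapsto\CT_z\ z^{-\alpha}\prod_{a<b}(1-z_b/z_a)\,\Omega[ZX_n]\,g[X_n-Z^{-1}].\]
This is a product of Bernstein operators, and it sends $s_\rho$ to $s_{(\alpha,\rho)}$ whenever $\alpha_d\geq\rho_1$ \cite[I.5, Example 29]{M}. All the concatenations that arise are partitions, and only the leading choice in every row gives $\Pi_n$.
\end{proof}

\begin{lemma}\label{l:comm}
Let $\nu$ have length $d$, and let $b\notin\{q,j\}$. If $a\notin\{q,j\}$, then $U_{ab}(w)$ commutes with $V_{qj}(\nu)$. Moreover,
\begin{align*}
U_{jb}(w)V_{qj}(\nu)&=\pm w^{-d}\,V_{qj}(\nu-1)\,U_{jb}(w),\\
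U_{qb}(w)V_{qj}(\nu)&=\pm w^{d}\,V_{qj}(\nu+1)\,U_{qb}(w)+\sum_c\pm w^{-c}\,V_{qj}(\nu\setminus c)\,U_{jb}(w).
\end{align*}
Here $c$ runs over the distinct entries of $\nu$, and $\nu\setminus c$ is $\nu$ with one entry $c$ deleted.
\end{lemma}
\begin{proof}
The first assertion is clear, since the alphabets involved are disjoint. Let $E_{ab}(w)=\sum_m(E_{ab}t^m)w^{-m-1}$. Then $E_{jb}(w)$ commutes with $E_{jq}t^m$, and $[E_{qb}(w),E_{jq}t^m]=-w^mE_{jb}(w)$.

Move $E_{jb}(w)$, respectively $E_{qb}(w)$, across the product of the $E_{jq}t^{m_a}$, where $m_a=\mu_q-\mu_j-d-\nu_a$. Apply the resulting identity to $e^\mu\otimes F$, and translate it by \eqref{e:fk} and \eqref{e:modes}. Increasing $\mu_j$ by one changes $\nu$ to $\nu-1$, and increasing $\mu_q$ by one changes it to $\nu+1$. Increasing $\mu_j$ while removing a factor leaves the other entries of $\nu$ unchanged. Comparing the powers of $w$ in \eqref{e:fk} gives the two formulas.
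\end{proof}

\begin{lemma}\label{l:rank}
For every POP and all $p<j$, we have $H_p+\phi_p(j)\leq D_p+c_n-1$.
\end{lemma}
\begin{proof}
We use the hook theorem of Berele and Regev \cite{BR}. Let $B$ and $B'$ be sums of $a$ and $b$ distinct variables. Then $s_\alpha[B-B']=0$ if $\alpha_{a+1}>b$, and the remaining $s_\alpha[B-B']$ are linearly independent.

For $F\neq0$, consider substitutions that replace each $X_i$ by a sum of variables with signs. Let $\rk F$ be the least total number of variables in such a substitution that does not annihilate $F$. Neither applying $r_i$ nor multiplying by a non-zero polynomial can lower $\rk$. We claim that, for $\nu$ non-negative of length $d\geq1$,
\begin{equation}\label{e:rk}
\rk V_{ql}(\nu)F\geq\tfrac13\rk F,\qquad\rk V_{ql}(\nu)F\geq\min(d,\min\nu).
\end{equation}

Write $m_\nu[A]F[X_q+A,X_l-A]=\sum_\alpha c_\alpha s_\alpha[A]$, and take a substitution in $R$ variables that does not annihilate $V_{ql}(\nu)F$. It sends $X_l-X_q$ to some $B-B'$ with $a+b\leq R$. By \eqref{e:trunc} there is an $\alpha$ with at most $d$ rows for which both $c_\alpha$ and $s_\alpha[B-B']$ survive.

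Now take for $A$ a copy of $B-B'$ in new variables. By the hook theorem $\sum_\alpha c_\alpha s_\alpha[A]$ survives, and hence so does $F[X_q+A,X_l-A]$. Thus $\rk F\leq R+2R$. Furthermore, in $d$ variables $m_\nu$ is divisible by $(z_1\cdots z_d)^{\min\nu}$, so $\alpha_d\geq\min\nu$. Since $\alpha_{a+1}\leq b$, we have $a\geq d$ or $b\geq\min\nu$. This proves \eqref{e:rk}.

There are fewer than $n^2$ cells. So \eqref{e:limit} and \eqref{e:rk} give $\eta_{ql}\leq3^{n^2}\rk F_p$ for all $q\geq p$ and $l\geq q+2$.

On the other hand, the leading coefficient of $F_p[X_p+u,X_j-u]$ is homogeneous of degree $\rho=D_p-\phi_p(j)$. By the hook theorem, it survives the substitution with $a=b=\lfloor\sqrt\rho\rfloor$ in each alphabet. Hence $\rk F_p\leq2+2n\sqrt\rho$. With $K=2n^33^{n^2}$, so that $c_n=K^2$, we conclude that
\[H_p\leq K(1+\sqrt\rho)\leq\rho+K+K^2/4\leq\rho+c_n-1.\qedhere\]
\end{proof}

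\end{document}
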